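# The Jost–Pais identity for the intermediate long wave equation with long-range, singular and periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Killip, Vişan and Wu proved that, for $q\in C_c^\infty$, the transmission coefficient of the intermediate long wave (ILW) Lax operator is a ratio of regularized Fredholm determinants. We prove such an identity, without smallness assumptions, for a class containing every $L^p$ with $1<p<\infty$ and every $H^s$ with $s>-\frac12$. The transmission coefficient is read off from a canonical solution with WKB asymptotics, and phases of order $n-1$ correspond exactly to $\det_n$. We also prove the analogue for periodic potentials. As applications of the determinant formula we obtain a sharp Lieb–Thirring inequality and show that the absolutely continuous spectrum is $[0,\infty)$ for all real $q\in H^s$, $s>-\frac12$.

## 1. Introduction

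The ILW equation at depth $h$ has Lax operator $D+\frac1{2h}(e^{-2hD}-1)-q$, where $D=-i\partial_x$. By rescaling we may take $2h=1$. Thus
$$L_q=f(D)-q,\qquad f(\xi)=\xi+e^{-\xi}-1,\qquad R_0(z)=(f(D)-z)^{-1}.$$
The function $f$ maps $\Omega=\{0<\operatorname{Im}\zeta<2\pi\}$ conformally onto the plane slit along $[0,\infty)$ and $[0,\infty)+2\pi i$; see [KVW, §2]. For $\zeta\in\Omega$ we always write
$$z=f(\zeta),\qquad \tilde z=z-2\pi i,\qquad c=\frac1{f'(\zeta)}=\frac1{1-e^{-\zeta}}.$$
Statements for the strip $-2\pi<\operatorname{Im}\zeta<0$ follow from the symmetry $\psi(x)\mapsto\overline{\psi(-x)}$.

### Previous results

The best known ILW analogue of the Jost–Pais theorem [JP] is the following.

**Theorem** (Killip–Vişan–Wu [KVW, Theorem 1.2, Propositions 2.3 and 2.5]). *Let $q\in C_c^\infty$ be real, $\zeta\in\Omega$ and $z\notin\operatorname{spec}L_q$. Let $\phi$ solve $\phi=e^{i\zeta x}+R_0(z)q\phi$. Then*
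$$\mathfrak t:=\lim_{x\to+\infty}e^{-i\zeta x}\phi(x)=1+ic\int e^{-i\zeta x}q\phi=\frac{\det_2(1-R_0(\tilde z)q)}{\det_2(1-R_0(z)q)}\,e^{ic\int q}.\tag{1}$$

By analyticity, (1) also holds for complex $q\in C_c^\infty$ when the denominator is nonzero. We use (1) as an input.

As observed in [KVW], the determinants extend continuously to rough potentials by [HGKV], and the last factor in (1) indicates how $\mathfrak t$ should be renormalized. This does not produce a solution whose asymptotics the extended ratio describes. For nonintegrable $q$, plane-wave asymptotics generally fail. For $q\in L^p$ with $p>2$, the determinants in (1) are generally undefined as well. The question of periodic analogues is also raised in [KVW].

Perry and Wu [PW] developed direct scattering for decaying potentials, mostly under a small-norm assumption. Trace formulas appear in the formal inverse scattering literature; see [LT, §2.2] and its references.

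### New results

Let $\|q\|_X$ be the Hilbert–Schmidt norm of multiplication by $q$ from $H^{1/2}$ to $H^{-1/2}$. With $\hat q(\xi)=\int e^{-ix\xi}q$, its Fourier kernel gives
$$\|q\|_X^2\simeq\int\frac{\log(2+|\xi|)}{1+|\xi|}\,|\hat q(\xi)|^2\,d\xi .$$
By [HGKV, §2], $X$ is exactly the class of $q$ for which $R_0(-1)^{1/2}qR_0(-1)^{1/2}$ is Hilbert–Schmidt.

Fix $0\le\chi\in C_c^\infty(-1,1)$ whose integer translates $\chi_j=\chi(\cdot-j)$ sum to $1$. Then $\int\chi=1$. Let $X_p$ be the space of complex distributions with
$$\|q\|_{X_p}=\big\|(\|\chi_jq\|_X)_j\big\|_{\ell^p}<\infty .$$
Sobolev embedding gives $L^p\subset X_n$ for $1<p\le n$. We show in §2 that $X_2=X$, so $H^s\subset X_2$ for $s>-\frac12$. We also show that, for integers $n\ge2$ and $q\in X_n$, the determinant
$$\mathcal D_n(z;q)={\det}_n(1-R_0(z)q)$$
is well defined on $H^{1/2}$.

Put $\rho(x)=(1+e^{-2\pi x})^{-1}$ and $W=\{\psi:\rho\psi\in H^{1/2}\}$. This space contains $e^{i\zeta x}$ for every $\zeta\in\Omega$. Since $e^{-D}$ does not act on general distributions, we test against the Gaussian $\gamma=e^{-x^2}$. We say that $\psi\in W$ *solves* $L_q\psi=z\psi$ if
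$$[(f(D)-z)\gamma]*\psi=\gamma*(q\psi).$$

In §4 an explicit recursion defines continuous functions $\sigma_d(x)$, $d\ge 1$. Each $\sigma_d$ is a homogeneous polynomial of degree $d$ in $q$, independent of $n$, and $\sigma_1=ic\,\chi*q$.

**Theorem 1.** *Let $n\ge2$, $q\in X_n$ and $\zeta\in\Omega$. Assume $\mathcal D_n(z;q)\ne0$; for real $q$ this means $z\notin\operatorname{spec}L_q$. Then $L_q\psi=z\psi$ has exactly one nonzero solution in $W$, up to scalars. With $\Phi(x)=\int_0^x(\sigma_1+\dots+\sigma_{n-1})$, there are constants $A_-\neq0$ and $A_+$ such that*
$$\big\|\chi_j\,(e^{-i\zeta x-\Phi}\psi-A_\pm)\big\|_{H^{1/2}}\to0\quad\text{as }j\to\pm\infty,$$
*and*
$$\frac{A_+}{A_-}=\frac{\mathcal D_n(z-2\pi i;q)}{\mathcal D_n(z;q)}.\tag{2}$$
*If $q\in L^p$ with $1<p\le n$, the convergence is also pointwise.*

For example, if $q\in L^p$ with $1<p\le2$, then
$$\lim_{x\to\infty}\frac{\psi(x)}{\psi(-x)}\exp\Big(-2i\zeta x-ic\int_{-x}^xq\Big)=\frac{\mathcal D_2(\tilde z;q)}{\mathcal D_2(z;q)} .$$
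For $q\in C_c^\infty$ this is (1). The case $n=2$ of Theorem 1 covers the entire Hilbert–Schmidt class.

Next let $q$ be a real $T$-periodic distribution whose Fourier coefficients satisfy
$$\sum_j\frac{\log(2+|j|)}{1+|j|}|\hat q_j|^2<\infty .$$
On $H^{1/2}(\mathbb R/T\mathbb Z)$ define
$$\Delta(z,k)={\det}_2\big(1-(f(D+k)-z)^{-1}q\big).$$
Let $E_0\le0$ be a common lower bound for the self-adjoint operators $f(D+k)-q$, $k\in\mathbb R$. For $z\notin[E_0,\infty)$ set
$$\mathcal D_{\rm per}(z)=\exp\Big(\frac T{2\pi}\int_0^{2\pi/T}\log\Delta(z,k)\,dk\Big),$$
using the continuous logarithm that vanishes as $z\to-\infty$. A *Floquet solution* with multiplier $e^{ikT}$ is a function $e^{ikx}u$, where $0\ne u\in H^{1/2}(\mathbb R/T\mathbb Z)$ and $(f(D+k)-q)u=zu$ coefficientwise.

**Theorem 2.** *Let $\zeta\in\Omega$ with $z,\tilde z\notin[E_0,\infty)$. Up to scalars there is exactly one Floquet solution with $0\le\operatorname{Im}k\le2\pi$. Its multiplier satisfies*
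$$e^{i(k-\zeta)T}=\frac{\mathcal D_{\rm per}(z-2\pi i)}{\mathcal D_{\rm per}(z)}\exp\Big(ic\int_0^Tq\Big).$$

Finally, parametrize negative energies by the decreasing bijection
$$E(\theta)=\theta\cot\theta-1-\log\frac{\theta}{\sin\theta},\qquad E:(0,\pi)\to(-\infty,0).$$

**Theorem 3.** (a) *If $q\in L^2$ is real and $E(\theta_j)$ are the negative eigenvalues of $L_q$, with multiplicity, then*
$$4\sum_j\theta_j(1-\theta_j\cot\theta_j)\le\int q^2 .$$
*Equality holds for every soliton $q_\theta=2\theta\sin\theta/(\cosh2\theta x+\cos\theta)$, $0<\theta<\pi$.*

(b) *Let $q\in X$ be real, and let $\mathsf m$ be the spectral measure of $L_q$ for a nonzero compactly supported $\varphi\in L^2$. Then $\int_J\log\mathsf m'(E)\,dE>-\infty$ for every compact interval $J\subset(0,\infty)$. In particular, the absolutely continuous spectrum of $L_q$ is $[0,\infty)$.*

Iterated phase corrections for $L^p$ perturbations of ordinary differential equations go back to Hartman–Wintner and Harris–Lutz; see [Ea]. For $\det_2$ in that setting see [GLM]. The operator $L_q$ is nonlocal and has no finite transfer matrix, so we need a different construction. Theorem 3 follows the sum-rule strategy of Lieb–Thirring [LTh], Deift–Killip [DK] and Killip–Simon [KS].

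## 2. Preliminaries

We use standard facts about trace ideals $\mathfrak I_n$ and $\det_n$ from [Si]. We also use that $C^1$ functions with bounded $C^1$ norm multiply $H^{\pm1/2}$ boundedly, and that $\|u\|_{H^s}^2\simeq\sum_j\|\chi_ju\|_{H^s}^2$.

Let $\tilde\chi_j=\chi_{j-1}+\chi_j+\chi_{j+1}$. The formula $qu=\sum_j\tilde\chi_j(\chi_jq)(\tilde\chi_ju)$ factors multiplication by $q$ through $\bigoplus_j\chi_jq$. Hence
$$\|q\|_{\mathfrak I_n(H^{1/2},H^{-1/2})}\lesssim\|q\|_{X_n}\qquad(n\ge2).$$
Conversely, averaging $\|\sum_j\pm\chi_jq\|_X^2\lesssim\|q\|_X^2$ over signs gives $\|q\|_{X_2}\lesssim\|q\|_X$. So $X_2=X$. Truncation and mollification show that $C_c^\infty$ is dense in $X_n$.

For $z\notin[0,\infty)$ we have $|f(\xi)-z|\gtrsim\langle\xi\rangle$, so $R_0(z):H^{-1/2}\to H^{1/2}$ is bounded. Thus $\mathcal D_n(z;\cdot)$ is entire on $X_n$, and it is nonzero exactly when $1-R_0(z)q$ is invertible. A real $q\in X_n$ is a form-compact perturbation of $L_0$. Hence $L_q$ is self-adjoint and bounded below, its essential spectrum is $[0,\infty)$, and its resolvent is $(1-R_0q)^{-1}R_0$.

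If $g$ and $e^{2\pi x}g$ lie in $H^{-1/2}$, then
$$R_0(z)g-e^{-2\pi x}R_0(\tilde z)e^{2\pi x}g=ic\,e^{i\zeta x}\int e^{-i\zeta y}g(y)\,dy.\tag{3}$$
This is [KVW, Lemma 2.4]. For $g\in C_c^\infty$ one moves the Fourier contour to $\mathbb R+2\pi i$ across the single pole $\zeta$. The general case follows by density.

Let $S$ be the Fourier multiplier with symbol
$$\frac1{f(\xi+\zeta)-z}-\frac{c\,\hat\chi(\xi)}{\xi}.$$
The singularity at $0$ is removable. The symbol is therefore holomorphic and $O(\langle\xi\rangle^{-1})$ on $-\operatorname{Im}\zeta\le\operatorname{Im}\xi\le2\pi-\operatorname{Im}\zeta$. Shifting contours gives $\delta=\delta(\zeta)>0$ such that
$$\|\chi_jSg\|_{H^{s+1}}\lesssim_s e^{-\delta|j-k|}\|g\|_{H^s}\quad\text{if }\operatorname{supp}g\subset[k-1,k+1].\tag{4}$$
It also gives, for compactly supported $g\in H^{-1/2}$,
$$e^{-i\zeta x}R_0(z)e^{i\zeta x}g=ic\int_{-\infty}^x\chi*g+Sg.\tag{5}$$

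## 3. The solution space is one-dimensional

Assume $q\in X_n$ and $\mathcal D_n(z;q)\ne0$. Write $\Gamma=(f(D)-z)\gamma$.

**Free solutions.** Suppose $u\in W$ and $\Gamma*u=0$. Put $u_1=1_{x>0}u$ and $u_2=1_{x<0}u$, so that $u_1$ and $e^{2\pi x}u_2$ lie in $L^2$. The function $g=\Gamma*u_1=-\Gamma*u_2$ decays faster than every exponential at both ends.

Take Fourier transforms, using $e^{2\pi x}\Gamma=(f(D)-\tilde z)(e^{2\pi x}\gamma)$. This gives
$$\gamma*u_1=R_0(z)g,\qquad \gamma*u_2=-e^{-2\pi x}R_0(\tilde z)e^{2\pi x}g .$$
By (3), $\gamma*u\in\mathbb Ce^{i\zeta x}$. Convolution with $\gamma$ is injective on $W$, by uniqueness for the Laplace transform of $\gamma u$. Since $\hat\gamma(\zeta)\ne0$, we get $u\in\mathbb Ce^{i\zeta x}$.

**An index argument.** For $g$ with $\rho g\in H^{-1/2}$ define
$$Gg=R_0(z)\rho g+e^{-2\pi x}R_0(\tilde z)\rho g .$$
Since $e^{-2\pi x}\rho=1-\rho$, we have $\Gamma*Gg=\gamma*g$ and
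$$\rho\,Gg=[\rho R_0(z)+(1-\rho)R_0(\tilde z)]\rho g .$$
Thus $Gq$ is compact on $W$, and solutions correspond bijectively to the kernel of
$$W\oplus\mathbb C\to W,\qquad(\psi,A)\mapsto\psi-Gq\psi-Ae^{i\zeta x}.$$
This map is Fredholm of index one.

For $g\in H^{-1/2}$, the function $Gg-R_0(z)g$ is a free solution, hence a multiple of $e^{i\zeta x}$. The range therefore contains $(1-R_0(z)q)H^{1/2}=H^{1/2}$, which is dense in $W$. Being closed, the range is all of $W$. So the kernel has dimension one.

## 4. Asymptotics and proof of Theorem 1

In this section, constants depend on $\zeta$, on $n$, on the order of differentiation, and on an upper bound for $\|q\|_{X_n}$.

In view of (5), we seek $\psi=e^{i\zeta x}m$ with
$$m_0'=ic\,\chi*(qm),\qquad m=m_0+S(qm).\tag{6}$$

### 4.1. The phase

Consider pairs $y=(\sigma,b)$ with $\sigma$ continuous and $b\in H^{1/2}_{\rm loc}$. Put $|y|_j=\|\chi_j\sigma\|_\infty+\|\chi_jb\|_{H^{1/2}}$, and let $Y_p$ be the Banach space of pairs with $(|y|_j)\in\ell^p$. Define
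$$\mathbf Sg=(ic\,\chi*g,\;Sg),\qquad \mathbf S_\sigma g=\sum_ke^{-\Phi}\mathbf S(e^{\Phi}\chi_kg),\qquad \mathcal F(y,q)=\mathbf S_\sigma[q(1+b)],$$
where $\Phi$ is any primitive of $\sigma$. The substitution $m_0=e^\Phi$, $m=e^\Phi(1+b)$ turns (6) into $y=\mathcal F(y,q)$.

Let $I_{jk}=[\min(j,k)-2,\max(j,k)+2]$. By (4),
$$|u\,\mathbf S(v\chi_kg)|_j\lesssim e^{-\delta|j-k|}\|u\|_{C^1(I_{jk})}\|v\|_{C^1(I_{jk})}\|\chi_kg\|_{H^{-1/2}}.\tag{7}$$
When estimating $|\cdot|_j$ we use the primitive $\Phi_j=\int_j^x\sigma$. By Hölder's inequality,
$$\|\Phi_j\|_{C^1(I_{jk})}\lesssim\sum_{i\in I_{jk}}|y|_i\lesssim\|y\|_{Y_n}\langle j-k\rangle^{1-1/n}.\tag{8}$$
This growth is sublinear. So, for $y$ bounded in $Y_n$, estimate (7) also holds for $\mathbf S_\sigma$, with $\delta/2$ in place of $\delta$. We shall also use
$$\|\chi_kqu\|_{H^{-1/2}}\le\|\chi_kq\|_X\|\tilde\chi_ku\|_{H^{1/2}}.$$

**Definition.** Let $y_d=(\sigma_d,b_d)$ be the coefficient of $t^d$ in the Taylor expansion at $t=0$ of
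$$\mathcal F(ty_1+\dots+t^{d-1}y_{d-1},\,tq).$$

Thus $y_1=(ic\,\chi*q,Sq)$. With $Q$ a primitive of $\sigma_1$,
$$\sigma_2=ic\,\big[\chi*\big(q(Q+Sq)\big)-Q\,(\chi*q)\big].$$
From now on put
$$y=(\sigma,b)=y_1+\dots+y_{n-1},\qquad \Phi=\int_0^x\sigma,\qquad \mathcal E(q)=\mathcal F(y,q)-y .$$
Let $\nu_j=\sum_k\langle j-k\rangle^{-2}\|\chi_kq\|_X$. Then $\|\nu\|_{\ell^p}\lesssim\|q\|_{X_p}$ for $p\geq1$, and $\nu_i\lesssim\langle i-j\rangle^2\nu_j$.

**Lemma 4.** *We have $|y_d|_j\lesssim\nu_j^d$ and $|\mathcal E(q)|_j\lesssim\nu_j^n$. In particular, $y\in Y_n$ and $\|\mathcal E(q)\|_{Y_1}\lesssim\|q\|_{X_n}^n$.*

*Proof.* Assume the bound for $y_1,\dots,y_{d-1}$, and put $y(t)=\sum_{r<d}t^ry_r$ for $|t|\le1$. This family is bounded in $Y_n$. The $k$th term of $\mathcal F(y(t),tq)$ is
$$e^{-\Phi_j(t)}\,\mathbf S\big[e^{\Phi_j(t)}\,t\chi_kq\,(1+b(t))\big].$$
For $r\ge1$, consider the $r$th $t$-derivatives of $\Phi_j(t)$ in $C^1(I_{jk})$, of $t\chi_kq$ in $X$, and of $\tilde\chi_kb(t)$ in $H^{1/2}$. Since $|\partial_t^ry(t)|_i\lesssim\nu_i^r$, each is $O(\langle j-k\rangle^{2r+1}\nu_j^r)$. The product and chain rules, together with (7) and (8), give
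$$|\partial_t^d\mathcal F(y(t),tq)|_j\lesssim\nu_j^d\sum_k\langle j-k\rangle^{3d}e^{-\delta|j-k|/2}\lesssim\nu_j^d .$$
Setting $t=0$ closes the induction.

Now take $d=n$. The coefficient of $t^r$ in $\mathcal F(y(t),tq)$ involves only $y_1,\dots,y_{r-1}$. So its Taylor polynomial of degree $n-1$ is $y(t)$. Taylor's theorem gives the bound on $\mathcal E$. ∎

### 4.2. Correcting the approximate solution

For $w=(\beta,v)\in Y_1$ put $\alpha_w=\int_{-\infty}^x\beta$ and
$$K(q)w=\mathbf S_\sigma\big[q(\alpha_w(1+b)+v)\big]-\alpha_wy.\tag{9}$$
Given $A\in\mathbb C$, set
$$\alpha=A+\alpha_w,\qquad m_0=e^\Phi\alpha,\qquad m=e^\Phi\big(\alpha(1+b)+v\big).\tag{10}$$
Then $e^{-\Phi}(m_0',\,m-m_0)=w+\alpha y$. Hence (6) is equivalent to
$$(1-K(q))w=A\,\mathcal E(q).\tag{11}$$

**Lemma 5.** *The operator $K(q)$ is compact on $Y_1$. The maps $q\mapsto y\in Y_n$, $q\mapsto\mathcal E(q)\in Y_1$ and $q\mapsto K(q)\in\mathcal L(Y_1)$ are entire on $X_n$.*

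*Proof.* Rewrite (9) as
$$K(q)w=\mathbf S_\sigma[qv]+[\mathbf S_\sigma,\alpha_w]\,q(1+b)+\alpha_w\mathcal E(q).$$
In the commutator we may replace $\alpha_w$ by $\alpha_w-\alpha_w(j)$, whose $C^1(I_{jk})$ norm is $\lesssim\sum_{i\in I_{jk}}|w|_i$. Thus
$$|K(q)w|_j\lesssim\sum_ke^{-\delta|j-k|/2}\sum_{i\in I_{jk}}|w|_i+\nu_j^n\|w\|_{Y_1}.$$
Summing in $j$ shows that $K$ is bounded on bounded subsets of $X_n$.

Inductively, $\chi_jy_d$, and then $\chi_j\mathcal E$ and $\chi_jKw$, are locally uniformly convergent sums of holomorphic functions of $q$. A locally bounded Banach-valued map is holomorphic if it is holomorphic against a separating family of functionals; apply [AN, Theorem 3.1] on complex lines. This proves holomorphy, and in particular norm continuity.

It now suffices to prove compactness for $q\in C_c^\infty$. The first term in (9) is compact because $q:H^{1/2}_{\rm loc}\to H^{-1/2}$ is compact and produces distributions with a fixed compact support. For the second term, Lemma 4 gives $y\in Y_1$. Approximate $y$ in $Y_1$ by smooth compactly supported pairs. For such pairs, $w\mapsto\alpha_wy$ is compact by the Arzelà–Ascoli and Rellich theorems, since $\|\alpha_w\|_{C^1}\lesssim\|w\|_{Y_1}$. ∎

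If $q\in C_c^\infty$, every $\sigma_d$ has compact support. By (5) and (6), a solution of (11) then yields $\psi=e^{i\zeta x}m$ with
$$\psi=Ae^{\Phi(-\infty)}e^{i\zeta x}+R_0(z)q\psi.\tag{12}$$

Let $U=\{q\in X_n:\mathcal D_n(z;q)\ne0\}$, an open set.

**Lemma 6.** *For every $q\in U$, the operator $1-K(q)$ is invertible.*

*Proof.* First let $q\in U\cap C_c^\infty$ and $(1-K(q))w=0$. Equation (12) with $A=0$ forces $\psi=0$. Then $m_0=0$ by (6), and $w=0$ by (10). The Fredholm alternative gives invertibility.

Now let $q\in U$ be arbitrary. Since $K(0)=0$, the analytic Fredholm theorem shows that $1-K(tq)$ is invertible for $t$ outside a discrete subset of $\mathbb C$. Choose a closed disc $B$ centred at $1$ such that $tq\in U$ on $B$ and $1-K(tq)$ is invertible on $\partial B$.

Take $q_N\in C_c^\infty$ converging to $q$. For large $N$ we have $tq_N\in U$ for all $t\in B$. So $(1-K(tq_N))^{-1}$ is holomorphic near $B$. These inverses are uniformly bounded on $\partial B$, and hence at $t=1$ by the maximum principle. The norm limit $1-K(q)$ is therefore invertible. ∎

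### 4.3. Completion of the proof

For $q\in U$, solve (11) with $A=1$, and define $\psi=e^{i\zeta x}m$ by (10). By (8),
$$\|\chi_j\psi\|_{H^{1/2}}\le C\exp\big(-j\operatorname{Im}\zeta+C\langle j\rangle^{1-1/n}\big),$$
locally uniformly in $q\in U$. Since $0<\operatorname{Im}\zeta<2\pi$, the map $q\mapsto\psi$ is continuous from $U$ into $W$. By (12), $\psi$ is a solution when $q\in C_c^\infty$. By density it is a solution for every $q\in U$.

We have $e^{-i\zeta x-\Phi}\psi=\alpha+\alpha b+v$ with $y\in Y_n$ and $w\in Y_1$. The stated asymptotics follow, with
$$A_-=1,\qquad A_+=\tau(q):=1+\int\beta .$$
In particular $\psi\ne0$, so it spans the solution space by §3.

Both $\tau$ and the right side of (2) are continuous on $U$. It suffices to identify them for $q\in U\cap C_c^\infty$. For such $q$, equations (12), (1) and (6) give
$$\mathfrak t=\frac{m_0(+\infty)}{m_0(-\infty)}=\tau(q)\,e^{\int\sigma}.$$
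For $B\in\mathfrak I_2$ we have $\det_n(1-B)=\det_2(1-B)\exp\sum_{d=2}^{n-1}\frac1d\operatorname{tr}B^d$. Applying (1) to $tq$ therefore yields
$$\tau(tq)=\frac{\mathcal D_n(\tilde z;tq)}{\mathcal D_n(z;tq)}\,e^{P(t)}\qquad(tq\in U),$$
where $P$ is a polynomial of degree at most $n-1$ with $P(0)=0$.

As $t\to0$, the ratio of determinants is $1+O(t^n)$. So is $\tau(tq)$, because $\|\mathcal E(tq)\|_{Y_1}=O(t^n)$. Hence $P\equiv0$, which proves (2).

Finally let $q\in L^p$ with $1<p\le n$. The function $u=e^{-\Phi}m$ is uniformly locally in $H^{1/2}$, hence in every $L^r$ with $r<\infty$. Fix $1<p_1<\min(p,2)$. Then $\|\chi_kqu\|_{L^{p_1}}\to0$ as $|k|\to\infty$. We have $L^{p_1}\subset H^s$ for some $s>-\frac12$, and $H^{s+1}\subset C_b$. By (4) and (8), $u-\alpha=e^{-\Phi}S(e^\Phi qu)$ is continuous and tends to zero at $\pm\infty$. ∎

## 5. Proof of Theorem 2

Put $\omega=2\pi/T$ and $\bar q=T^{-1}\int_0^Tq$. The hypothesis on $q$ says that multiplication by $q$ is Hilbert–Schmidt from $H^{1/2}$ to $H^{-1/2}$ on the circle. Conjugation by $e^{i\omega x}$ and the identity $f(\xi+2\pi i)=f(\xi)+2\pi i$ give
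$$\Delta(z,k+\omega)=\Delta(z,k),\qquad\Delta(z,k+2\pi i)=\Delta(\tilde z,k).$$
For real $k$, $\Delta(\cdot,k)$ has no zeros off $[E_0,\infty)$, and it tends to $1$ at $-\infty$ uniformly in $k$. Therefore
$$l_0(k)=\log\Delta(z,k),\qquad l_1(k)=\log\Delta(\tilde z,k)$$
are well defined and $\omega$-periodic on $\mathbb R$.

In the strip $0\le\operatorname{Im}k\le2\pi$, the function $\Delta(z,\cdot)$ is holomorphic except at $\zeta+\omega\mathbb Z$. Away from those points it vanishes exactly where Floquet solutions exist. Its order of vanishing is at least the dimension of the space they span.

To examine $k=\zeta$, let $\Pi$ be the projection onto constants, and put $\epsilon=f(k)-z$. Then
$$1-(f(D+k)-z)^{-1}q=\big(1+(\epsilon^{-1}-1)\Pi\big)(1-V(k)),$$
where
$$V(k)=(1-\epsilon)\Pi+\Pi q+(1-\Pi)(f(D+k)-z)^{-1}q .$$
The family $V$ is holomorphic near $\zeta$. The kernel of $1-V(k)$ consists of the periodic solutions of $(f(D+k)-q)u=zu$, including at $k=\zeta$.

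Since $\operatorname{tr}\Pi V=1-\epsilon+\bar q$, the product rule for $\det_2$ gives
$$\Delta(z,k)=\epsilon^{-1}e^{(\epsilon^{-1}-1)(\bar q-\epsilon)}{\det}_2(1-V(k))=\frac{H(k)}{k-\zeta}\exp\frac{c\bar q}{k-\zeta}.$$
Here $H$ is $\det_2(1-V)$ times a nonvanishing holomorphic function near $\zeta$.

Choose a rectangle with corners $k_0,\ k_0+\omega,\ k_0+\omega+2\pi i,\ k_0+2\pi i$, where $k_0\in\mathbb R$. Choose it to contain $\zeta$ in its interior and to have no zeros of $\Delta$ on its boundary. The last formula extends $H$ holomorphically to the rectangle, and
$$g:=\frac{\partial_k\Delta}{\Delta}=\frac{H'}H-\frac1{k-\zeta}-\frac{c\bar q}{(k-\zeta)^2}.$$

By periodicity of $g$, $l_0$ and $l_1$, we have $\oint g\,dk=0$. So $H$ has exactly one zero $k_*$ in the rectangle, and it is simple. This proves existence and uniqueness.

Next consider $\oint kg\,dk=2\pi i(k_*-\zeta-c\bar q)$. Integrating by parts, the horizontal sides contribute
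$$\omega\big(l_0(k_0)-l_1(k_0)\big)+\int_0^\omega(l_1-l_0)\,dk .$$
The vertical sides contribute $\omega(l_1(k_0)-l_0(k_0)+2\pi iN)$ for some $N\in\mathbb Z$. Dividing by $\omega$ gives
$$iT(k_*-\zeta)=icT\bar q+\frac1\omega\int_0^\omega(l_1-l_0)\,dk+2\pi iN .$$
Exponentiating proves the theorem. ∎

## 6. A positive sum rule and proof of Theorem 3

Until §6.3, $q\in C_c^\infty$ is real. We take $0<\operatorname{Im}\zeta\le\pi$ and use the variable $\lambda=e^{-\zeta}$, for which $\operatorname{Im}\lambda\le0$. Here $\operatorname{Im}\tilde z\le-\pi$. By (1),
$$a(\lambda):=\frac1{\mathfrak t}=e^{-ic\int q}\,\frac{\mathcal D_2(z)}{\mathcal D_2(\tilde z)},\qquad c=\frac1{1-\lambda}.\tag{13}$$
This function is holomorphic, and its zeros correspond to the negative eigenvalues of $L_q$, with multiplicity. Solving $\operatorname{Im}f(\zeta)=0$ shows that the eigenvalue $E(\theta_j)$ gives the zero $\lambda_j=\theta_j\cot\theta_j-i\theta_j$.

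### 6.1. Boundary values

Fix a bounded interval $I$ containing the supports of $q$ and $\varphi$. Let $R_q$ and $\tilde R_q$ be the compressions to $L^2(I)$ of
$$(L_q-z)^{-1}\qquad\text{and}\qquad e^{-2\pi x}(L_q-\tilde z)^{-1}e^{2\pi x}.$$
Write $R,\tilde R$ for the same operators with $q=0$. Put $e_\zeta=e^{i\zeta x}$ and
$$\tilde\phi=(1-\tilde Rq)^{-1}e_\zeta=(1+\tilde R_qq)e_\zeta .$$
By (3), $(1-\tilde Rq)\phi=\mathfrak t\,e_\zeta$. Hence
$$\tilde\phi=a\phi,\qquad a=1-ic\int e^{-i\zeta x}q\tilde\phi.\tag{14}$$
Equations (3) and (14) continue $R$ and $a$ across real $\zeta\ne0$. Since $R-\tilde R$ has rank one, $1-Rq$ is invertible exactly when $a\ne0$. We record four facts.

**(i)** *The function $(1-\lambda)(a-1)$ is bounded, and it is holomorphic across $\mathbb R\setminus\{0\}$.* This follows from (14) and $\|(L_q-\tilde z)^{-1}\|\le1/\pi$.

**(ii)** *For $\lambda<0$, $|a|=1$.* Indeed, there $\tilde z=\bar z$ and $c$ is real.

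**(iii)** *As $\lambda\to0$, $a\to e^{-i\int q}$.* Write $\zeta=s+i(2\pi-\eta)$ with $s\to\infty$. Passing to subsequences, we may assume that $\eta\in[\pi,2\pi]$ converges. We have
$$e^{-i\zeta x}\tilde\phi=1+e^{-\eta x}\big(D+e^{-s}e^{-D}-q-\lambda+i\eta\big)^{-1}e^{\eta x}q .$$
The operators $D+e^{-s}e^{-D}-q$ converge to $D-q$ in the strong resolvent sense, since band-limited functions form a common core. So $e^{-i\zeta x}\tilde\phi$ converges in $L^2(I)$ to the solution of $Du=qu$ with $u(+\infty)=1$. Then (14) gives $a\to1-i\int qu=u(-\infty)=e^{-i\int q}$.

**(iv)** *For $E>0$, let $\mu_0<1<\mu_1$ be the roots of $\mu-1-\log\mu=E$. Then*
$$\Lambda(E):=\log|a(\mu_0)|=\log|a(\mu_1)|\ge0 .$$
The points $\mu_0,\mu_1$ correspond to $z=E+i0$ and $z=E-i0$. The equality therefore follows from (13) and $\mathcal D_2(\bar z)=\overline{\mathcal D_2(z)}$.

At $\lambda=\mu_0$ we have $c>0$ and
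$$\operatorname{Im}R=\sum_{f(\xi)=E}\frac{|e_\xi\rangle\langle e_\xi|}{2|f'(\xi)|}\ge\frac c2|e_\zeta\rangle\langle e_\zeta|,\tag{15}$$
where the sum runs over the two real roots. Suppose $a(\mu_0)\ne0$, and put $g=q\phi$. Since $\langle g,\phi\rangle$ is real and $\phi=e_\zeta+Rg$, (15) gives $\operatorname{Im}\langle e_\zeta,g\rangle\ge\frac c2|\langle e_\zeta,g\rangle|^2$. This says that $|\mathfrak t|=|1+ic\langle e_\zeta,g\rangle|\le1$. Zeros of $a$ are isolated, so continuity gives $|a(\mu_0)|\ge1$ for every $E>0$.

We also need a lower bound for the spectral density. Define
$$M(z)=\langle\varphi,(L_q-z)^{-1}\varphi\rangle-\langle e^{-2\pi x}\varphi,(L_q-\tilde z)^{-1}e^{2\pi x}\varphi\rangle .$$
At $\lambda=\mu_0$ put $\phi^\sharp=(1-R^*q)^{-1}e_\zeta$. Resolvent identities and (14) give
$$R_q-\tilde R_q=(1-\tilde Rq)^{-1}(R-\tilde R)(1-qR)^{-1}=ic\,a\,|\phi\rangle\langle\phi^\sharp|,$$
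$$\operatorname{Im}R_q=(1-Rq)^{-1}(\operatorname{Im}R)(1-qR^*)^{-1}=(1-R^*q)^{-1}(\operatorname{Im}R)(1-qR)^{-1}.$$
By (15), $\pi\mathsf m'(E)$ dominates both $\frac c2|\langle\varphi,\phi\rangle|^2$ and $\frac c2|\langle\varphi,\phi^\sharp\rangle|^2$. Therefore
$$|M(E+i0)|\le2\pi\,e^{\Lambda(E)}\,\mathsf m'(E).\tag{16}$$

### 6.2. The sum rule

By (i)–(iv), $a$ is continuous and nonzero on $\mathbb R\cup\{\infty\}$, apart from a possible simple pole at $1$, and $a(\infty)=1$. So it has finitely many zeros. The Poisson–Jensen formula gives
$$a(\lambda)=\prod_j\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\;\exp\Big(\frac i\pi\int_0^\infty\frac{\log|a(\mu)|}{\mu-\lambda}\,d\mu\Big).$$

The point $\lambda=-\kappa<0$ corresponds to $z_\kappa=-\kappa-\log\kappa-1+i\pi$. Let $\vartheta(\kappa)$ be the continuous argument of $\mathcal D_2(z_\kappa)$ that vanishes as $\kappa\to\infty$. Comparing with (13),
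$$2\vartheta(\kappa)-\frac{\int q}{1+\kappa}=-2\sum_j\arg(\kappa+\bar\lambda_j)+\frac1\pi\int_0^\infty\frac{\log|a(\mu)|}{\mu+\kappa}\,d\mu.\tag{17}$$

We claim that
$$\kappa^2\vartheta(\kappa)\to-\tfrac14\|q\|_2^2\qquad(\kappa\to\infty).\tag{18}$$
For $|w-1|<\frac12$, the operator $B=R_0(-\kappa w)q$ has Hilbert–Schmidt norm $O(\kappa^{-1/2})$ on $L^2$. Moreover,
$$\kappa\operatorname{tr}B^2=\frac1{4\pi^2}\iint\frac{\kappa\,|\hat q(\eta)|^2\,d\xi\,d\eta}{(f(\xi)+\kappa w)(f(\xi+\eta)+\kappa w)}\to\frac{\|q\|_2^2}{2\pi w}.$$
This follows by dominated convergence after rescaling $\xi$, since $f(\kappa\xi)/\kappa$ tends to $\xi$ for $\xi>0$ and to $+\infty$ for $\xi<0$.

Thus $\kappa\log\mathcal D_2(-\kappa w)\to-\|q\|_2^2/(4\pi w)$ boundedly. By Vitali's theorem, the $w$-derivatives converge locally uniformly. These functions are real for real $w$, and $w=-z_\kappa/\kappa$ tends to $1$ with imaginary part $-\pi/\kappa$. Integrating the derivative vertically proves (18).

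Multiply (17) by $\kappa$ and let $\kappa\to\infty$. Monotone convergence gives
$$\int q=2\sum_j\theta_j-\frac1\pi\int_0^\infty\log|a|\,d\mu,$$
with a finite integral. Substitute this into (17), and pair $\mu_0$ with $\mu_1$ using $(\mu-1)\,d\mu=\mu\,dE$. For every $\kappa>0$ we obtain
$$-2\vartheta(\kappa)=2\sum_j\Big[\arg(\kappa+\bar\lambda_j)-\frac{\theta_j}{1+\kappa}\Big]+\frac1{\pi(1+\kappa)}\int_0^\infty\Big[\frac{\mu_1}{\mu_1+\kappa}-\frac{\mu_0}{\mu_0+\kappa}\Big]\Lambda(E)\,dE.\tag{19}$$

Both brackets are positive. For the second this is clear. For the first, $\cot x-1/x$ decreases on $(0,\pi)$, so
$$\cot\arg(\kappa+\bar\lambda_j)=\cot\theta_j+\frac\kappa{\theta_j}<\cot\frac{\theta_j}{1+\kappa}.$$

### 6.3. Proof of Theorem 3(a)

Write $\kappa+\bar\lambda_j=(1+\kappa)\big(1+\frac{\bar\lambda_j-1}{1+\kappa}\big)$ and expand the logarithm. The first bracket in (19) equals
$$\theta_j(1-\theta_j\cot\theta_j)\kappa^{-2}+O(\kappa^{-3}).$$
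Drop the integral in (19), multiply by $\kappa^2$, and use (18). This proves the inequality for $q\in C_c^\infty$. Convergence of potentials in $L^2$ implies norm resolvent convergence. So the inequality extends to $L^2$ by Fatou's lemma.

For sharpness, let $e^{-s}=\theta/\sin\theta$ and $\psi=e^{isx}/\cosh(\theta(x-\frac i2))$. This function is holomorphic and exponentially decaying in a neighbourhood of $0\le\operatorname{Im}x\le1$. Since $e^{-D}\psi(x)=\psi(x+i)$,
$$\frac{f(D)\psi}{\psi}=E(\theta)+i\theta\big[\tanh\theta(x-\tfrac i2)-\tanh\theta(x+\tfrac i2)\big]=E(\theta)+q_\theta .$$
So $E(\theta)$ is an eigenvalue of $L_{q_\theta}$. Differentiating $\int(\cosh y+\cos\theta)^{-1}dy=2\theta/\sin\theta$ in $\theta$ gives $\int q_\theta^2=4\theta(1-\theta\cot\theta)$. ∎

### 6.4. Proof of Theorem 3(b)

Take real $q_N\in C_c^\infty$ converging to $q$ in $X$, and attach the subscript $N$ to the associated objects. The resolvents converge in norm. Hence $\mathsf m_N\to\mathsf m$ weakly, and $M_N\to M$ pointwise on $\Sigma=\{0<\operatorname{Im}z<\pi\}$.

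As $\kappa\to\infty$, $R_0(z_\kappa):H^{-1/2}\to H^{1/2}$ tends to zero strongly and boundedly. Since $\{q_N\}$ is precompact in $X$, there is $\kappa_0$ such that $\|R_0(z_\kappa)q_N\|_{\mathfrak I_2}\le\frac12$ for all $N$ and all $\kappa\ge\kappa_0$. Then $|\vartheta_N(\kappa_0)|\le1$, and (19) yields
$$\sup_N\int_J\Lambda_N\,dE<\infty.\tag{20}$$

Let $F(z)=\langle\varphi,(L_q-z)^{-1}\varphi\rangle$. The function $F-M$ is holomorphic on $|\operatorname{Im}z|<\pi$, with a bound $C_\varphi$ independent of $q$.

We claim that $M\not\equiv0$ on $\Sigma$. Otherwise $M$ would vanish on $\{|\operatorname{Im}z|<\pi\}\setminus\operatorname{spec}L_q$, which is connected because $L_q$ is bounded below. Then $F$ would have no jump or pole on $\mathbb R$, and Stieltjes inversion would give $\mathsf m=0$. This is impossible, so we may fix $z_0\in\Sigma$ with $M(z_0)\neq0$.

On $\Sigma$ we have $|F_N+i|\ge\max(1,|F_N|)$. The holomorphic functions $h_N=M_N/(F_N+i)$ therefore satisfy
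$$|h_N|\le1+C_\varphi,\qquad |h_N|\le|M_N|,\qquad\lim_N h_N(z_0)\ne0 .$$
Apply Jensen's inequality to $h_N/(1+C_\varphi)$ in $\Sigma$. Harmonic measure at $z_0$ has density bounded below on $J$, so
$$\liminf_N\int_J\log|M_N(E+i0)|\,dE>-\infty .$$
Together with (16) and (20), this gives $\liminf_N\int_J\log\mathsf m_N'\,dE>-\infty$.

Finally, entropy is weakly upper semicontinuous [KS, §5]: if $\mathsf m_N\to\mathsf m$ weakly, then
$$\int_J\log\mathsf m'\,dE\ge\limsup_N\int_J\log\mathsf m_N'\,dE .$$
This proves the logarithmic bound. Hence $\mathsf m'>0$ almost everywhere on $(0,\infty)$. Since the essential spectrum is $[0,\infty)$, the theorem follows. ∎
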